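\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\tmix}{t_\textup{mix}}
\newcommand{\dtv}[1]{\|#1\|_\textup{TV}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\title[Rapid mixing of hypergraph independent sets: a short proof]{A short proof of rapid mixing\\ for hypergraph independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hermon, Sly and Zhang showed that the Glauber dynamics on independent sets of an $n$-vertex $k$-uniform hypergraph of maximum degree $\Delta$ mixes in $O(n\log n)$ steps if $\Delta\le c2^{k/2}$, or if the hypergraph is linear and $\Delta\le c2^k/k^2$. We give a short, elementary proof of both statements, with explicit absolute constants. It replaces the enumeration of space-time paths by one linear inequality, obtained by conditioning on the first update.
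\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the time needed by the Glauber dynamics to produce a nearly uniform independent set of a hypergraph. The best known degree bounds for rapid mixing are those of Hermon, Sly and Zhang~\cite{HSZ}. Our purpose is to derive them, with no loss, from a one-step recursion.

For graphs, approximate counting of independent sets is tractable up to maximum degree five~\cite{Weitz} and hard from degree six on~\cite{Sly}. For a hypergraph, where a set of vertices is called independent if it contains no hyperedge, the admissible degree $\Delta$ grows with the hyperedge size $k$. Path coupling gives rapid mixing for $\Delta\le k-2$, as shown by Bordewich, Dyer and Karpinski~\cite{BDK06,BDK08}. In the other direction, Bez\'akov\'a, Galanis, Goldberg, Guo and \v{S}tefankovi\v{c}~\cite{BGGGS} proved that approximate counting is NP-hard for $\Delta\ge5\cdot2^{k/2}$. The main theorem of~\cite{HSZ} matches this up to a constant factor. It also gives a better bound for \emph{linear} hypergraphs, in which distinct hyperedges have at most one common vertex. We prove it in the following form.

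\begin{thm}[{cf.\ \cite[Theorem 1.1]{HSZ}}]\label{t:mixing}
Let $G$ be a $k$-uniform hypergraph with $n$ vertices and maximum degree $\Delta$. Assume that either
\begin{enumerate}[\quad 1.]
\item $\Delta\le 2^{k/2}/144$, or
\item $G$ is linear and $\Delta\le 2^k/(24k^2)$.
\end{enumerate}
Then for every $\epsilon\in(0,1)$ the Glauber dynamics on independent sets of $G$ satisfies
\[
\tmix(\epsilon)\le 13\,\lceil n\log(3n/\epsilon)\rceil .
\]
\end{thm}

The bound is uniform in $k$ and $\Delta$, and the constants have not been optimized. The same proof allows hyperedges of different sizes (Remark~\ref{r:nonuniform}). We do not treat the separate result of~\cite{HSZ} on random regular hypergraphs.

The proof in~\cite{HSZ} uses information percolation~\cite{LS} in continuous time. It traces a discrepancy back along a path, shortens the path, sorts its steps into three kinds of branchings, and bounds each kind conditionally on the preceding steps. The closest simplification we know of is due to Qiu, Wang and Zhang~\cite{QWZ}, who count induced paths in a discrete witness graph. Their argument applies to the systematic scan rather than to the Glauber dynamics. It recovers the order $2^k/k^2$ for linear hypergraphs, but requires $\Delta\le c2^{k/2}/k$ in general. More recently, Liu, Wang, Yin, Zhang and Zhou~\cite{LWYZZ} obtained counting and sampling algorithms for arbitrary constraints with violation probability $p$ and dependency degree $D$ when $4ep(D+1)^2\le1$; see also~\cite{Achlioptas,JMP}. Those algorithms are not the Glauber dynamics. Since here $p=2^{-k}$ and $D$ can be of order $k\Delta$, their condition again amounts to $\Delta\le c2^{k/2}/k$.

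\subsection{Proof Outline}

We run the chain from all initial states with the same updates. Once every vertex has been updated, all copies lie inside one uniformly random set $Y$ of vertices. For a set $A$ of vertices, let $q_t(A)$ be the probability that some two states, which agree and lie inside $Y$ away from $A$, have not met after $t$ further steps. Thus we take the worst case on $A$ and average over $Y$ elsewhere.

Suppose that the first update is at a vertex $v\notin A$ and creates a discrepancy there. Then some hyperedge $a\ni v$ meets $A$, and the set $a\setminus A$ lies in the updated $Y$, which has probability $2^{-|a\setminus A|}$. Following $v$ alone would require us to carry this conditioning through all later steps. Instead we treat \emph{the whole of} $a\setminus A$ as a new set of possible discrepancies. The event defining $q_t(a\setminus A)$ does not look at $Y$ on $a\setminus A$, so the conditioning disappears. Moreover, the new set can be followed separately from $A$, since having met is a transitive relation. The result is a closed linear recursion for $q_t$ (Lemma~\ref{l:recursion}).

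In this recursion a set meeting a hyperedge in $m$ vertices produces a set of size $k-m$, at a cost of about $2^{-(k-m)}$. Giving sets of size $m$ a weight of about $2^{m/2}$ turns this cost into $2^{-k/2}$ for every $m$, which explains the exponent in the theorem. The precise weight is of order $2^{m/2}/m$ in general and is $m$ for linear hypergraphs (Lemma~\ref{l:weights}).

Several ingredients come from earlier work. The grand coupling and its domination by a walk on the hypercube are taken from~\cite{HSZ}. The minimal paths of that paper, and its rule of staying in the same hyperedge when possible, motivated the form of our recursion. The reduction to single discrepancies is that of path coupling~\cite{BD}, here used after a burn-in period as in~\cite{DF}. The quantity $q_t(A)$ is a variant of the influence of a set of variables~\cite{BL}, and bounding influences by a linear recursion is in the spirit of Dobrushin's method (see~\cite{DGJ}). Weights depending on the number of occupied vertices in a hyperedge appear in~\cite{BDK06}. The proof below uses no result from any of these papers.

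\section{Preliminaries}

\subsection{Definition of model}
Let $G=(V,F)$ be a hypergraph with $|V|=n$, each hyperedge $a\in F$ being a subset of $V$. Let $\Omega$ be the family of independent sets and $\pi$ the uniform measure on $\Omega$. Note that subsets of independent sets are independent. For $y\subseteq V$ and $v\in V$ we abbreviate $y+v\equiv y\cup\set v$ and $y-v\equiv y\setminus\set v$.

An \emph{update} is a pair $(v,u)\in V\times\set{0,1}$. It acts on $\sigma\in\Omega$ by
\[
\phi_{v,0}(\sigma)\equiv\sigma-v,\qquad
\phi_{v,1}(\sigma)\equiv
\begin{cases}
\sigma+v&\text{if }\sigma+v\in\Omega,\\
\sigma&\text{otherwise.}
\end{cases}
\]
At each step the \emph{Glauber dynamics} applies a uniformly random update. Its transition matrix $P$ is symmetric, so $\pi$ is stationary. The mixing time is
\[
\tmix(\epsilon)\equiv\inf\set{t:\max_{\sigma\in\Omega}\dtv{P^t(\sigma,\cdot)-\pi}<\epsilon}.
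\]

\subsection{Update sequence and grand coupling}
Let $(v_t,U_t)_{t\ge1}$ be independent uniform updates, and define random maps from $\Omega$ to itself by
\[
\Phi_{s,t}\equiv\phi_{v_t,U_t}\circ\dots\circ\phi_{v_{s+1},U_{s+1}},\qquad\Phi_t\equiv\Phi_{0,t},
\]
where $\Phi_{s,s}$ is the identity. Applying $\Phi_t$ to a fixed state and to an independent sample from $\pi$ gives the coupling inequality
\begin{equation}\label{e:coupling}
\max_{\sigma\in\Omega}\dtv{P^t(\sigma,\cdot)-\pi}\le\P(\Phi_t\text{ is not constant}).
\end{equation}

We also let updates act on arbitrary sets $y\subseteq V$, ignoring the hyperedges: $y^{v,0}\equiv y-v$ and $y^{v,1}\equiv y+v$. Let $Y_0$ be a uniformly random subset of $V$, independent of the updates, and put $Y_t\equiv Y_{t-1}^{v_t,U_t}$. Resampling one coordinate of a uniform set leaves it uniform. Hence, even conditionally on $v_1,\dots,v_s$,
\begin{equation}\label{e:shift}
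(\Phi_{s,s+t},Y_s)\text{ has the same law as }(\Phi_t,Y_0).
\end{equation}

\subsection{Pivotal sets}

\begin{dfn}\label{d:pivotal}
Let $f$ be a function on $\Omega$ and let $A,y\subseteq V$. We call $A$ \emph{pivotal for} $(f,y)$ if there are $\sigma,\tau\in\Omega$ such that
\[
\sigma\setminus A=\tau\setminus A\subseteq y\qquad\text{and}\qquad f(\sigma)\ne f(\tau).
\]
We write $q_t(A)\equiv\P\big(A\text{ is pivotal for }(\Phi_t,Y_0)\big)$.
\end{dfn}

Clearly $q_t(\emptyset)=0$. We shall use two further consequences of the definition. First, taking $\tau=\sigma\setminus A$ shows that if $A$ is not pivotal for $(f,y)$, then
\begin{equation}\label{e:erase}
f(\sigma)=f(\sigma\setminus A)\quad\text{for all }\sigma\in\Omega\text{ with }\sigma\setminus A\subseteq y.
\end{equation}
Second, whether a set $B$ is pivotal depends on $y$ only through $y\setminus B$. Since $Y_0\cap B$ is independent of $(\Phi_t,Y_0\setminus B)$, it follows that
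\begin{equation}\label{e:factor}
\P\big(B\subseteq Y_0\text{ and }B\text{ is pivotal for }(\Phi_t,Y_0)\big)=2^{-|B|}q_t(B).
\end{equation}

The next lemma reduces the theorem to a bound for single vertices.

\begin{lem}\label{l:reduction}
For all $s,t\ge0$,
\[
\P(\Phi_{s+t}\text{ is not constant})\le ne^{-s/n}+\sum_{v\in V}q_t(\set v).
\]
\end{lem}

\begin{proof}
Suppose that every vertex occurs among $v_1,\dots,v_s$, and that no singleton is pivotal for $(\Phi_{s,s+t},Y_s)$. By~\eqref{e:shift} and a union bound, the probability that this fails is at most the right hand side. Fix $\sigma\in\Omega$. A vertex $v$ can lie in $\Phi_s(\sigma)$ only if its last update up to time $s$ was $(v,1)$, so $\Phi_s(\sigma)\subseteq Y_s$. By~\eqref{e:erase} we may then delete the vertices of $\Phi_s(\sigma)$ one by one without changing its image under $\Phi_{s,s+t}$. Thus $\Phi_{s+t}(\sigma)=\Phi_{s,s+t}(\emptyset)$ for every $\sigma$.
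\end{proof}

\section{General and linear hypergraphs}

\subsection{Recursion of one step}
For a real function $q$ on subsets of $V$, define
\[
\cL q(A)\equiv\sum_{v\in A}\Big[q(A-v)-q(A)+\tfrac12q(\set v)\Big]
+\sum_{a\in F:\,a\cap A\ne\emptyset}|a\setminus A|\,2^{-|a\setminus A|}\,q(a\setminus A).
\]
Let $\cA$ consist of the sets that have at most one vertex or are contained in a hyperedge. If $A\in\cA$, then all sets appearing in $\cL q(A)$ belong to $\cA$.

\begin{lem}\label{l:recursion}
For every hypergraph, every $A\subseteq V$ and every $t\ge0$,
\[
q_{t+1}(A)\le q_t(A)+\tfrac1n\,\cL q_t(A).
\]
\end{lem}

\begin{lem}\label{l:weights}
Under either hypothesis of Theorem~\ref{t:mixing}, there is an increasing sequence $(h(m))_{m\ge0}$ with $h(0)=0$ and $1\le h(1)\le\sqrt2$ such that $w(A)\equiv h(|A|)$ satisfies
\[
\cL w(A)\le-\tfrac1{12}\,w(A)\qquad\text{for all }A\in\cA.
\]
\end{lem}

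These lemmas are proved in Sections~\ref{s:recursion} and~\ref{s:weights}. Together they give the theorem.

\begin{proof}[Proof of Theorem~\ref{t:mixing}]
The linear map $q\mapsto q+\frac1n\cL q$ has nonnegative coefficients because $|A|\le n$, so it preserves pointwise inequalities on $\cA$. We have $q_0\le w$, since $q_0(\emptyset)=0$ and $w\ge1$ on nonempty sets. By Lemmas~\ref{l:recursion} and~\ref{l:weights} and induction on $t$,
\[
q_t(A)\le\Big(1-\frac1{12n}\Big)^tw(A)\qquad\text{for all }A\in\cA.
\]
Take $s=\lceil n\log(3n/\epsilon)\rceil$ and $t=12s$ in Lemma~\ref{l:reduction}. Then
\[
\P(\Phi_{13s}\text{ is not constant})\le(1+\sqrt2)\,ne^{-s/n}<\epsilon,
\]
and~\eqref{e:coupling} gives $\tmix(\epsilon)\le13s$.
\end{proof}

\subsection{Effect of the first update}\label{s:recursion}
Lemma~\ref{l:recursion} is the averaged form of the following deterministic statement.

\begin{lem}\label{l:onestep}
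Suppose that $A$ is pivotal for $(f\circ\phi_{v,u},y)$, and let $y'\equiv y^{v,u}$. Then either $A-v$ is pivotal for $(f,y')$, or some set $B\subseteq y'$ is pivotal for $(f,y')$, where
\begin{enumerate}[\quad 1.]
\item if $v\in A$, then $B=\set v$;
\item if $v\notin A$, then $B=a\setminus A$ for a hyperedge $a$ that contains $v$ and meets $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\sigma,\tau\in\Omega$ with $\sigma\setminus A=\tau\setminus A\subseteq y$ whose images $\sigma'\equiv\phi_{v,u}(\sigma)$ and $\tau'\equiv\phi_{v,u}(\tau)$ satisfy $f(\sigma')\ne f(\tau')$. Put
\[
\sigma''\equiv\sigma'\setminus(A-v),\qquad\tau''\equiv\tau'\setminus(A-v).
\]
Away from $v$ both sets coincide with $\sigma\setminus A\subseteq y$, and neither contains $v$ unless $u=1$. So they are independent subsets of $y'$ that can differ only at $v$.

Assume that $A-v$ is not pivotal for $(f,y')$. Then~\eqref{e:erase} gives
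\[
f(\sigma'')=f(\sigma')\ne f(\tau')=f(\tau'').
\]
Hence $\sigma''$ and $\tau''$ do differ at $v$, say $v\in\tau'\setminus\sigma'$. In particular $u=1$ and $v\in y'$. The pair $\sigma'',\tau''$ shows that \emph{every} set containing $v$ is pivotal for $(f,y')$. If $v\in A$, we take $B=\set v$.

Now let $v\notin A$. As $v\notin\sigma'$, there is a hyperedge $a$ with $v\in a\subseteq\sigma+v$. As $\tau+v=\tau'$ is independent, $a$ is not contained in $\tau+v$. Therefore $a$ meets $\sigma\setminus\tau\subseteq A$. The set $B=a\setminus A$ contains $v$, so it is pivotal, and $B\subseteq(\sigma\setminus A)+v\subseteq y'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:recursion}]
Condition on $v_1=v$, and apply Lemma~\ref{l:onestep} with $f=\Phi_{1,t+1}$, $u=U_1$ and $y=Y_0$. Then $f\circ\phi_{v,u}=\Phi_{t+1}$ and $y'=Y_1$, and by~\eqref{e:shift} the pair $(f,y')$ has the law of $(\Phi_t,Y_0)$. By~\eqref{e:factor} and a union bound, the conditional probability that $A$ is pivotal for $(\Phi_{t+1},Y_0)$ is at most
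\begin{align*}
&q_t(A-v)+\tfrac12q_t(\set v)&&\text{if }v\in A,\\
&q_t(A)+\sum_{a\in F:\,v\in a,\ a\cap A\ne\emptyset}2^{-|a\setminus A|}q_t(a\setminus A)&&\text{if }v\notin A.
\end{align*}
Now average over $v\in V$. A hyperedge $a$ meeting $A$ is counted once for each $v\in a\setminus A$, which gives the stated bound.
\end{proof}

\subsection{Choice of weights}\label{s:weights}
Since $\cL w(\emptyset)=0$, we fix $A\in\cA$ of size $m\ge1$. For $w(\cdot)=h(|\cdot|)$ we have
\begin{equation}\label{e:Lw}
\cL w(A)=-m\Big[h(m)-h(m-1)-\tfrac12h(1)\Big]+\sum_{a\in F:\,a\cap A\ne\emptyset}g(|a\setminus A|),
\end{equation}
where $g(j)\equiv j2^{-j}h(j)$. The degree bound enters only through
\begin{equation}\label{e:degree}
\sum_{a\in F}|a\cap A|\le\Delta m.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:weights}, Part 1]
Let $\Delta\le2^{k/2}/144$, and set
\[
d_i\equiv2^{i/2}/i,\qquad h(j)\equiv d_1+\dots+d_j.
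\]
The sequence $d_i$ decreases up to $i=3$ and increases afterwards, and $d_1=\sqrt2=\frac32d_3$. Hence
\begin{equation}\label{e:d}
d_i\le\tfrac32d_m\qquad\text{for }1\le i\le m.
\end{equation}
In particular $h(m)\le\frac32md_m$, and the bracket in~\eqref{e:Lw} is $d_m-\frac12d_1\ge\frac14d_m$.

Since $j/i\le j-i+1$ for $1\le i\le j$, we also have
\[
jh(j)\le\sum_{i=1}^j(j-i+1)2^{i/2}\le2^{j/2}\sum_{r\ge0}(r+1)2^{-r/2}=(6+4\sqrt2)\,2^{j/2},
\]
so $g(j)\le12\cdot2^{-j/2}$ for all $j\ge0$. By~\eqref{e:d}, a hyperedge with $|a\cap A|=i\ge1$ thus contributes
\[
g(k-i)\le12\cdot2^{-k/2}\,2^{i/2}=12\cdot2^{-k/2}\,id_i\le18\cdot2^{-k/2}\,id_m
\]
to the sum in~\eqref{e:Lw}. By~\eqref{e:degree} that sum is at most $18\cdot2^{-k/2}\Delta md_m\le\frac18md_m$. Therefore
\[
\cL w(A)\le-\tfrac14md_m+\tfrac18md_m=-\tfrac18md_m\le-\tfrac1{12}h(m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:weights}, Part 2]
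Let $G$ be linear with $\Delta\le2^k/(24k^2)$, and set $h(j)\equiv j$. The bracket in~\eqref{e:Lw} equals $\frac12$, and $g(j)=j^22^{-j}\le\frac98$ for all integers $j\ge0$.

A hyperedge with $|a\cap A|=i\in\set{1,2,3,4}$ contributes $g(k-i)\le k^22^{i-k}\le4ik^22^{-k}$. By~\eqref{e:degree} these hyperedges contribute at most $4k^22^{-k}\Delta m\le m/6$ in total. If some hyperedge has $|a\cap A|\ge5$, then $m\ge5$, so $A$ lies in a hyperedge $b$, and linearity forces $a=b$. This single hyperedge contributes at most $\frac98\le m/4$. Therefore
\[
\cL w(A)\le-\frac m2+\frac m6+\frac m4=-\frac m{12}.\qedhere
\]
\end{proof}

\begin{rmk}\label{r:nonuniform}
Uniformity was used only in this subsection. For hyperedges of different sizes, read $|a|$ for $k$ in the contribution of $a$, and replace~\eqref{e:degree} by the identity $\sum_a|a\cap A|\,x_a=\sum_{v\in A}\sum_{a\ni v}x_a$, with $x_a=2^{-|a|/2}$ or $x_a=|a|^22^{-|a|}$. The conclusion of Theorem~\ref{t:mixing} then holds whenever
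\[
\max_{v\in V}\sum_{a\ni v}2^{-|a|/2}\le\frac1{144},
\qquad\text{or}\qquad
G\text{ is linear and }\max_{v\in V}\sum_{a\ni v}|a|^22^{-|a|}\le\frac1{24}.
\]
In particular the theorem extends to hyperedges of size at least $k$, as was anticipated in~\cite{HSZ}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Achlioptas}
D.~Achlioptas.
A sampling Lov\'asz Local Lemma.
arXiv:2609.18712, 2026.

\bibitem{BL}
M.~Ben-Or and N.~Linial.
Collective coin flipping, robust voting schemes and minima of Banzhaf values.
In \emph{Proc.\ 26th FOCS}, 1985.

\bibitem{BGGGS}
I.~Bez\'akov\'a, A.~Galanis, L.~A. Goldberg, H.~Guo, and D.~\v{S}tefankovi\v{c}.
Approximation via correlation decay when strong spatial mixing fails.
\emph{SIAM J. Comput.}, 48, 2019.

\bibitem{BDK06}
M.~Bordewich, M.~Dyer, and M.~Karpinski.
Stopping times, metrics and approximate counting.
In \emph{Proc.\ 33rd ICALP}, 2006.

\bibitem{BDK08}
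M.~Bordewich, M.~Dyer, and M.~Karpinski.
Path coupling using stopping times and counting independent sets and colorings in hypergraphs.
\emph{Random Structures Algorithms}, 32, 2008.

\bibitem{BD}
R.~Bubley and M.~Dyer.
Path coupling: a technique for proving rapid mixing in Markov chains.
In \emph{Proc.\ 38th FOCS}, 1997.

\bibitem{DF}
M.~Dyer and A.~Frieze.
Randomly coloring graphs with lower bounds on girth and maximum degree.
\emph{Random Structures Algorithms}, 23, 2003.

\bibitem{DGJ}
M.~Dyer, L.~A. Goldberg, and M.~Jerrum.
Dobrushin conditions and systematic scan.
\emph{Combin. Probab. Comput.}, 17, 2008.

\bibitem{HSZ}
J.~Hermon, A.~Sly, and Y.~Zhang.
Rapid mixing of hypergraph independent sets.
\emph{Random Structures Algorithms}, 54, 2019. arXiv:1610.07999.

\bibitem{JMP}
V.~Jain, C.~Mizgerd, and H.~T. Pham.
A general counting and sampling Lov\'asz local lemma.
arXiv:2609.23671, 2026.

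\bibitem{LWYZZ}
H.~Liu, C.~Wang, Y.~Yin, Y.~Zhang, and C.~Zhou.
A counting and sampling Lov\'asz Local Lemma.
arXiv:2608.08616, 2026.

\bibitem{LS}
E.~Lubetzky and A.~Sly.
Information percolation and cutoff for the stochastic Ising model.
\emph{J. Amer. Math. Soc.}, 29, 2016.

\bibitem{QWZ}
G.~Qiu, Y.~Wang, and C.~Zhang.
A perfect sampler for hypergraph independent sets.
In \emph{Proc.\ 49th ICALP}, 2022. arXiv:2205.02050.

\bibitem{Sly}
A.~Sly.
Computational transition at the uniqueness threshold.
In \emph{Proc.\ 51st FOCS}, 2010.

\bibitem{Weitz}
D.~Weitz.
Counting independent sets up to the tree threshold.
In \emph{Proc.\ 38th STOC}, 2006.

\end{thebibliography}
\end{document}
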